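# Gaps and tongues of the Harper map: a sharp depth law, monotonicity and regularity in the coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The phase diagram of the Harper map consists of spectral gaps and of tongues of strange nonchaotic attractors (SNAs). This paper studies how both depend on the potential strength $\epsilon$, for every irrational frequency. The depth $d_N$ of every gap is shown to satisfy $0\le\epsilon\, d_N'(\epsilon)<(4/\pi)\arctan\sqrt\epsilon$ for $\epsilon<1$. The lower bound is the recent monotonicity theorem of Borgnia and Faust. The upper bound is optimal, and it shows that the supremum of the critical depths is $8/\pi$ times Catalan's constant. The measure of every SNA tongue increases strictly with $\epsilon$. All curves of constant rotation number, including the gap edges, are continuously differentiable, but a generic one is not $C^3$ near $\epsilon=1$. This answers a question of Gorodetski and Kleptsyn at the critical coupling. For the continuous version of the Harper equation, the width of every gap is proved to increase strictly with the coupling.

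## I. INTRODUCTION

A particle on a chain with an incommensurate cosine potential obeys the Harper, or almost Mathieu, equation [1],

$$\psi_{n+1}+\psi_{n-1}+2\epsilon\cos 2\pi(n\omega+\phi_0)\,\psi_n=E\psi_n ,\tag{1}$$

where $\omega$ is irrational and $\epsilon>0$. Aubry–André duality [2] exchanges $\epsilon$ and $1/\epsilon$, and the metal–insulator transition takes place at $\epsilon=1$. In the variable $x_n=\psi_{n-1}/\psi_n$, Eq. (1) becomes the Harper map [3],

$$x_{k+1}=-[x_k-E+2\epsilon\cos2\pi\phi_k]^{-1},\qquad \phi_{k+1}=\phi_k+\omega \pmod 1 .\tag{2}$$

For $\epsilon>1$ this map has an SNA exactly when $E$ is in the spectrum [4].

Negi and Ramaswamy [5] studied the $(E,\epsilon)$ plane numerically. They assigned to each gap an index $N$, a width $w_N$, and a depth $d_N$ measured by the Lyapunov exponent. They reported that widths and depths generally decrease with $\epsilon$, with $d_N\sim C/(N\epsilon^N)$. They also found that the SNAs fill tongues whose tips lie on the line $\epsilon=1$.

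Part of this picture has since been proved. Avila, You and Zhou [6] showed that all gaps are open for $\epsilon\neq1$. Ge, You and Zhou [7] found the exponential decay rate of $w_N$ in $N$ at fixed noncritical coupling, under an arithmetic condition on $\omega$. The idea of following a gap in $\epsilon$ through the Lyapunov exponent goes back to Riedel [8]. In 2026 Borgnia and Faust [9] proved that the maximum of the exponent in each gap is nondecreasing in $\epsilon$, and deduced that all gaps are open at $\epsilon=1$ as well. Their method has been extended to related models [10].

Gorodetski and Kleptsyn [11] showed that the measure of the spectrum between two gaps is analytic in $\epsilon\ne1$. They asked whether the gap edges, and more generally the curves of constant rotation number, are smooth or analytic.

The present paper takes up the dependence on $\epsilon$, with no arithmetic condition on $\omega$. Section II fixes notation and lists the known results that are used. Section III contains the main result, the optimal bound on the rate at which a gap can deepen. It comes from the Schwarz lemma, and the same construction gives a short proof of the inequality of Ref. [9]. Section IV shows that the tongues widen monotonically and treats the regularity question of Ref. [11]. Section V proves monotonicity of all gap widths for the continuous version of Eq. (1). Section VI gives a summary and states what remains open.

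## II. THE HARPER MAP

Put $s=\pi\omega$. Let $U,V$ be unitaries with $UV=e^{2is}VU$, and let $\tau$ be the trace on the $C^*$-algebra they generate, so that $\tau(U^mV^n)=0$ unless $m=n=0$. Equation (1) is a representation of

$$H_\epsilon=U+U^*+\epsilon(V+V^*).$$

The spectrum $\Sigma_\epsilon$ is the same in every representation. The integrated density of states $\mathcal N$ is the spectral distribution of $H_\epsilon$ under $\tau$. It is continuous, and it is an affine function of the rotation number of the map. The Lyapunov exponent of the attractor of Eq. (2) is $\lambda=-2L$, where, by the Thouless formula,

$$L(E,\epsilon)=\int\ln|E-x|\,d\mathcal N(x).$$

Three known facts will be used.

1. Duality [2] identifies $H_\epsilon$ with $\epsilon H_{1/\epsilon}$. Hence $L(E,\epsilon)=\ln\epsilon+L(E/\epsilon,1/\epsilon)$.
2. $L$ is continuous in $E$ and equals $\max(0,\ln\epsilon)$ on $\Sigma_\epsilon$ [12].
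3. On each bounded gap, $\mathcal N$ equals the fractional part $\{N\omega\}$ for some integer $N\ne0$ [13]. Every such $N$ labels an open gap for every $\epsilon>0$ [6,9].

In gap $N$ the function $L$ is strictly concave and has equal values at the two ends. It therefore has a unique, nondegenerate maximum $\Lambda_N(\epsilon)$, at an energy $E_N(\epsilon)$. By the implicit function theorem both are real analytic for $\epsilon>0$. The depth of the gap is

$$d_N(\epsilon)=2\left[\Lambda_N(\epsilon)-\max(0,\ln\epsilon)\right].$$

Duality gives $d_N(\epsilon)=d_N(1/\epsilon)$. Since $\partial_EL=0$ at $E_N$,

$$a_N(\epsilon):=\epsilon\Lambda_N'(\epsilon)=\epsilon\,\partial_\epsilon L(E_N,\epsilon),\qquad a_N(\epsilon)+a_N(1/\epsilon)=1.\tag{3}$$

In this notation the monotonicity theorem of Ref. [9] says that $a_N\ge0$. By duality it gives $0\le a_N\le1$.

## III. GAPS OF THE HARPER SPECTRUM

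Define

$$D(\epsilon)=\frac8\pi\int_0^{\sqrt\epsilon}\frac{\arctan x}{x}\,dx ,$$

so that $D(1)=8G/\pi$, where $G$ is Catalan's constant.

**Theorem 1.** *For every irrational $\omega$, every $N\neq0$ and $0<\epsilon<1$,*

$$0\le\epsilon\,d_N'(\epsilon)<\frac4\pi\arctan\sqrt\epsilon .\tag{4}$$

*Both $d_N$ and $D-d_N$ tend to zero as $\epsilon\to0$ and increase strictly on $(0,1]$. The upper bound is optimal: for every $\delta>0$ there are an irrational $\omega$ and a label $N$ such that $D-d_N<\delta$ on all of $(0,1]$.*

In particular $a_N<1/2$ below the transition and $a_N>1/2$ above it. For the self-dual normalization $H_\epsilon/\sqrt\epsilon$, the peak of the logarithmic potential in gap $N$ is $\Lambda_N-\frac12\ln\epsilon$. Every one of these peaks therefore has a strict global minimum at $\epsilon=1$.

### A. Products of solutions

Fix $0<\epsilon<1$ and an energy $E$ in a gap. Consider Jacobi matrices $J_\theta$ whose eigenvalue equation is

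$$b_n\psi_{n+1}+b_{n-1}\psi_{n-1}=v_n\psi_n,\qquad v_n=v(\theta+2ns),\quad b_n^2=\beta_n=\beta(\theta+(2n+1)s),$$

with $b_n>0$. Writing $z=e^{i\theta}$, two choices are needed:

$$\text{(A)}\quad v=E,\quad \beta=(1+\epsilon z)(1+\epsilon/z);\qquad\qquad \text{(B)}\quad v=E-z-1/z,\quad\beta=\epsilon^2 .$$

Choice (B) is the dual of Eq. (1). Choice (A) is the chiral gauge [14,15]. It is obtained from $(U\psi)_n=\psi_{n+1}$ and $(V\psi)_n=e^{i(\theta+(2n+1)s)}\psi_{n+1}$ by removing the phases of the bonds. In both cases $\tau$ is the $\theta$-average of a diagonal matrix element.

For two solutions $\psi,\chi$ put

$$g_n=\psi_n\chi_n,\qquad h_n=\tfrac12b_n(\psi_n\chi_{n+1}+\psi_{n+1}\chi_n).$$

Direct substitution gives

$$h_n+h_{n-1}=v_ng_n,\tag{5}$$

$$v_n(h_n-h_{n-1})=\beta_ng_{n+1}-\beta_{n-1}g_{n-1}.\tag{6}$$

For pairs of sequences $X=(g,h)$ and $X'=(g',h')$ define the bilinear form

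$$[X,X']_n=h_nh_n'-\tfrac12\beta_n(g_ng'_{n+1}+g_{n+1}g_n').$$

If $X$ comes from $\psi,\chi$, then $[X,X]_n$ is one quarter of the square of their Wronskian.

Let $\psi^\pm$ be real solutions that are square summable at $\pm\infty$. Normalize them so that $R=(E-J_\theta)^{-1}$ has entries $R_{mn}=\psi_m^-\psi_n^+$ for $m\le n$. Let $X$, $X^+$ and $X^-$ come from the pairs $(\psi^+,\psi^-)$, $(\psi^+,\psi^+)$ and $(\psi^-,\psi^-)$. Then

$$[X,X]=\tfrac14,\qquad [X^+,X^-]=-\tfrac12,\qquad [X,X^\pm]=[X^\pm,X^\pm]=0 .$$

At fixed $n$ the form involves only the three numbers $(h_n,g_n,g_{n+1})$, so $X,X^+,X^-$ form a basis. Hence every complex $Z$ satisfies

$$[Z,Z]_n=4[Z,X]_n^2-4[Z,X^+]_n[Z,X^-]_n .\tag{7}$$

The components of $X$ are

$$g_n=R_{nn}=g(\theta+2ns),\qquad h_n=b_nR_{n,n+1}+\tfrac12=h(\theta+(2n+1)s).$$

The functions $g$ and $h$ are real analytic. They are even, by the reflection $(n,\theta)\to(-n,-\theta)$, so their Fourier coefficients $\hat g_k,\hat h_k$ are real. Differentiating $L=\tau(\ln|E-J|)$ gives

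$$\partial_EL=\hat g_0,\qquad \partial_\epsilon L=-\int_0^{2\pi}\left(h-\tfrac12\right)\partial_\epsilon\ln\beta\;\frac{d\theta}{2\pi}.\tag{8}$$

### B. A holomorphic function attached to a gap

Now take $E=E_N$, so that $\hat g_0=0$, and define

$$\Gamma(z)=2\sum_{k\ge1}\hat g_kz^k,\qquad F(z)=\hat h_0+2\sum_{k\ge1}\hat h_kz^k,$$

$$Q(z)=F(z)^2-\beta(z)\,\Gamma(e^{is}z)\,\Gamma(e^{-is}z).$$

Since $\Gamma(0)=0$, the function $Q$ is holomorphic on the closed unit disc, and $Q(0)=\hat h_0^2$.

**Lemma.** *In both cases (A) and (B), $Q$ maps the closed disc into the parabolic region*

$$\mathcal P=\{\zeta:\ \operatorname{Re}\zeta\le\tfrac14-(\operatorname{Im}\zeta)^2\}=\{\zeta:\ |\operatorname{Re}\sqrt\zeta|\le\tfrac12\}.$$

*Proof.* On the unit circle write $\Gamma=g+i\tilde g$ and $F=h+i\tilde h$. Insert $\Gamma,F$ in place of $g,h$ in Eqs. (5) and (6), and consider the difference of the two sides as a function of $z$.

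The coefficients $v$ and $\beta$ have at most simple poles at $z=0$, and they multiply functions that vanish there. Each difference is therefore holomorphic in the disc. Its real part vanishes on the circle, so it is an imaginary constant. For Eq. (5) the value at $z=0$ is real, so the constant is zero.

Thus the bounded real pair $\tilde X=(\tilde g,\tilde h)$ satisfies Eq. (5), and satisfies Eq. (6) with a real constant $-\gamma$ added on the right.

Next use the identity

$$2(h_nh'_n-h_{n-1}h'_{n-1})=(h_n+h_{n-1})(h'_n-h'_{n-1})+(h_n-h_{n-1})(h'_n+h'_{n-1}).$$

Together with the equations for $\tilde X$ and $X^\pm$, it gives

$$[\tilde X,X^\pm]_n-[\tilde X,X^\pm]_{n-1}=-\tfrac\gamma2(\psi_n^\pm)^2 .$$

Summing towards $\pm\infty$,

$$[\tilde X,X^+]_0=\frac\gamma2\sum_{n\ge1}(\psi_n^+)^2,\qquad [\tilde X,X^-]_0=-\frac\gamma2\sum_{n\le0}(\psi_n^-)^2 .$$

Apply Eq. (7) to $Z=X+i\tilde X$. With the real number $y=2[\tilde X,X]_0$, the result is

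$$Q(e^{i(\theta+s)})=\left(\tfrac12+iy\right)^2-\gamma^2\sum_{n\ge1}(\psi_n^+)^2\sum_{n\le0}(\psi_n^-)^2 .$$

The first term lies on the boundary of $\mathcal P$, and the subtracted term is nonnegative. So $Q$ maps the circle into $\mathcal P$. Since $\mathcal P$ is convex, the Poisson formula extends this to the disc. ∎

### C. The two bounds

In case (B), Eqs. (3) and (8) give $a_N=1-2\hat h_0$. The lemma at $z=0$ gives $\hat h_0^2\le\frac14$. Hence $a_N\ge0$, which is the inequality of Ref. [9].

In case (A), averaging Eq. (5) gives $2\hat h_0=E\hat g_0=0$, so $Q(0)=0$. Since

$$\epsilon\,\partial_\epsilon\ln\beta=-\sum_{k\ge1}(-\epsilon)^k(z^k+z^{-k}),$$

Eq. (8) gives $a_N=F(-\epsilon)$. Also $\beta(-\epsilon)=0$, and therefore

$$Q(-\epsilon)=a_N^2 .$$

The point $Q(0)=0$ is interior to $\mathcal P$, so the open disc is mapped into the interior of $\mathcal P$. In particular $|a_N|<\frac12$. Because $|\tan w|<1$ when $|\operatorname{Re}w|<\pi/4$, the single-valued function

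$$S(z)=\tan^2\left(\tfrac\pi2\sqrt{Q(z)}\right)$$

maps the open disc holomorphically into itself, with $S(0)=0$. It is not a rotation: $Q$ is bounded, so $1+S=\cos^{-2}(\frac\pi2\sqrt Q)$ stays away from zero. The Schwarz lemma at $z=-\epsilon$ now gives

$$\tan^2(\pi a_N/2)<\epsilon .$$

Since $\epsilon d_N'=2a_N$ for $\epsilon<1$, this proves Eq. (4).

For any $y>0$ we have $L(E,\epsilon)\le L(E+iy,\epsilon)$. Hence

$$\limsup_{\epsilon\to0}\Lambda_N(\epsilon)\le\max_{|E|\le2}L(E+iy,0),$$

and the right side tends to zero with $y$. So $d_N\to0$ as $\epsilon\to0$. Being positive, analytic and nondecreasing, $d_N$ is strictly increasing. Finally $\epsilon D'=(4/\pi)\arctan\sqrt\epsilon$, so $D-d_N$ is strictly increasing too.

### D. Optimality

As $\omega\to0$, the moments of $H_\epsilon$ converge to those of $2\cos\theta'+2\epsilon\cos\theta$, with independent uniform angles. The logarithmic potential $L_0$ of the limiting distribution is continuous. At the top of its support,

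$$L_0(2+2\epsilon)=\frac4\pi\int_0^{\pi/2}\operatorname{arcsinh}(\sqrt\epsilon\sin\phi)\,d\phi=\tfrac12D(\epsilon).$$

To check the last equality, note that both sides vanish at $\epsilon=0$, and that $\epsilon\partial_\epsilon$ of each is $(2/\pi)\arctan\sqrt\epsilon$.

Take $\epsilon=1$ and $0<\delta<D(1)$. Choose a closed interval $I\subset(-4,4)$ on which $2L_0>D(1)-\delta$. The function $x\mapsto\int_I\ln|E-x|\,dE$ is continuous, so $\int_IL\,dE\to\int_IL_0\,dE$.

For small irrational $\omega$ there is therefore an $E\in I$ with $2L(E,1)>D(1)-\delta>0$, and there is spectrum on both sides of $I$. This $E$ lies in a bounded gap $N$, and $D(1)-d_N(1)<\delta$. Since $D-d_N$ is increasing, the same inequality holds on $(0,1]$. This completes the proof of Theorem 1. ∎

## IV. SNA TONGUES IN THE HARPER SYSTEM

Since the same gaps are open at every coupling, there is a unique increasing homeomorphism

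$$\Sigma_1\to\Sigma_\epsilon,\qquad x\mapsto E(x,\epsilon),$$

which preserves $\mathcal N$. The curves $\epsilon\mapsto E(x,\epsilon)$ are the curves of constant rotation number, and they include all gap edges. A *tongue* is the union of these curves, for $\epsilon>1$, over the part of $\Sigma_1$ between two gaps.

### A. Measure of the tongues

For a Borel set $T\subset[0,1]$, let $m_T(\epsilon)$ be the Lebesgue measure of $\{E\in\Sigma_\epsilon:\mathcal N(E)\in T\}$.

**Theorem 2.** *For every irrational $\omega$, every $T$ and $0<\epsilon<\epsilon'\le1$,*

$$m_T(\epsilon)\ge\left(1+\frac{\epsilon'^2-\epsilon^2}{64}\right)m_T(\epsilon').\tag{9}$$

*Hence $m_T(\epsilon)/\epsilon=m_T(1/\epsilon)$ is increasing for $\epsilon\ge1$, strictly wherever it is positive.*

Comparison with the free case $\epsilon=0$ is the Deift–Simon inequality [16]. Equation (9) compares any two couplings. Its proof combines monotonicity of the depths with a classical subordination argument.

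*Proof.* The function $\Theta_\epsilon(E)=\int\ln(E-x)\,d\mathcal N(x)$ is continuous on the closed upper half-plane. By facts 2 and 3 and the standard theory of comb maps [17], it maps the open half-plane conformally onto

$$\Omega_\epsilon=\{\operatorname{Re}w>0,\ 0<\operatorname{Im}w<\pi\}\setminus\bigcup_{N\neq0}\Big([0,d_N/2]+i\pi(1-\{N\omega\})\Big).$$

Theorem 1 gives $\Omega_{\epsilon'}\subset\Omega_\epsilon$. So $f=\Theta_\epsilon^{-1}\circ\Theta_{\epsilon'}$ maps the upper half-plane into itself, and it is real outside $[-4,4]$. The expansion $e^{\Theta_\epsilon}=E-(1+\epsilon^2)/E+\dots$ then gives

$$f(E)=E+\int\frac{d\sigma(x)}{x-E},\qquad \operatorname{supp}\sigma\subset[-4,4],\qquad\sigma(\mathbb R)=\epsilon'^2-\epsilon^2,$$

with $\sigma$ a positive measure.

Let $A\subset\Sigma_{\epsilon'}$ and $B\subset\Sigma_\epsilon$ be the sets where $\mathcal N\in T$, with the countably many gap edges removed. By continuity of the two comb maps, the boundary values of $f$ map $A$ bijectively onto $B$.

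For real $y$ define a positive measure $\mu_y$ by

$$\frac1{y-f(E)}=\int\frac{d\mu_y(x)}{x-E}.$$

The imaginary part of the left side has integral $\pi$ over $y$. Hence $\int\mu_y\,dy$ is Lebesgue measure.

At a point $x\in A$ with $f(x)\ne y$, this imaginary part tends to zero, so $\mu_y$ gives no mass to the set of such points. Thus $\mu_y(A)=0$ for $y\notin B$. For $y=f(x)\in B$,

$$\mu_y(A)=\mu_y(\{x\})\le\limsup_{t\downarrow0}\frac t{\operatorname{Im}f(x+it)}\le\frac1{1+\sigma(\mathbb R)/64}.$$

Integration over $y$ gives Eq. (9). ∎

### B. Boundaries of the tongues

**Theorem 3.** *Let $\omega$ be irrational.*

*(a) For every $x\in\Sigma_1$, the curve $E(x,\cdot)$ is $C^1$ on $(0,\infty)$, and $\partial_\epsilon E(x,1)=x/2$. In particular every gap width is $C^1$, and*

$$w_N'(1)=\tfrac12w_N(1).\tag{10}$$

*(b) For a residual set of $x\in\Sigma_1$, the curve is not $C^3$ on any neighbourhood of $\epsilon=1$.*

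Part (b) is proved in the next subsection.

*Proof of (a).* Call a state $\varphi$ of the algebra an *eigenstate* at energy $E$ if $\varphi((H_\epsilon-E)^2)=0$. The first step is to show that $\varphi(V+V^*)$ depends only on $(E,\epsilon)$. The recursions used for this go back to Riedel [8] and to Choi, Elliott and Yui [18].

Put $W_{mn}=e^{-ismn}U^mV^n$ and $c_{mn}=\varphi(W_{mn})$. Then $|c_{mn}|\le1$ and $c_{00}=1$. The identities $\varphi(H_\epsilon W_{mn})=\varphi(W_{mn}H_\epsilon)=Ec_{mn}$ read

$$\begin{aligned}\cos(sn)(c_{m+1,n}+c_{m-1,n})+\epsilon\cos(sm)(c_{m,n+1}+c_{m,n-1})&=Ec_{mn},\\ \sin(sn)(c_{m+1,n}-c_{m-1,n})-\epsilon\sin(sm)(c_{m,n+1}-c_{m,n-1})&=0 .\end{aligned}\tag{11}$$

At the site $(k,k)$, with $k\ge1$, they give

$$c_{k+1,k}+\epsilon c_{k,k-1}=c_{k-1,k}+\epsilon c_{k,k+1}=\frac{Ec_{kk}}{2\cos sk}.\tag{12}$$

Eliminating $c_{k+2,k}$ at the site $(k+1,k)$, and $c_{k,k-2}$ at the site $(k,k-1)$, gives

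$$\begin{aligned}\sin(2sk)c_{kk}+\epsilon\sin((2k+1)s)c_{k+1,k+1}-\epsilon\sin(s)\,c_{k+1,k-1}&=E\sin(sk)\,c_{k+1,k},\\ \epsilon\sin(2sk)c_{kk}+\sin((2k-1)s)c_{k-1,k-1}+\sin(s)\,c_{k+1,k-1}&=E\sin(sk)\,c_{k,k-1}.\end{aligned}$$

Add $\epsilon$ times the second equation to the first and use Eq. (12). The diagonal $y_k=c_{kk}$ then satisfies

$$\epsilon\sin((2k+1)s)\,y_{k+1}+\epsilon\sin((2k-1)s)\,y_{k-1}=\left[\tfrac12E^2\tan sk-(1+\epsilon^2)\sin2sk\right]y_k .$$

For two solutions, the Wronskian $\sin((2k+1)s)(y_ky'_{k+1}-y_{k+1}y'_k)$ is constant. The sine is never zero but becomes arbitrarily small, so the Wronskian of two bounded solutions vanishes. Thus all bounded solutions of Eq. (11) with $c_{00}=1$ have the same diagonal. Since Eq. (11) is invariant under $n\to-n$, it also follows that $c_{k,-k}=c_{kk}$.

Suppose $\epsilon<1$, and let $\delta c$ be the difference between two eigenstates. Equation (12) gives $\delta c_{k,k+1}=(-\epsilon)^{-k}\delta c_{01}$. Boundedness forces $\delta c_{01}=0$, so $\varphi(V+V^*)=2\operatorname{Re}c_{01}$ is determined. The case $\epsilon>1$ follows by duality.

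For $\epsilon=1$, Eq. (12) gives

$$c_{k,k+1}-c_{k+1,k}=(-1)^k(c_{01}-c_{10}).\tag{13}$$

The next step is related to the absence of eigenvalues at critical coupling [19]. Represent $\varphi$ by a vector $\xi$ in its GNS space. The closed span of the eigenvectors of $W_{11}$ is invariant under the algebra. If $\xi$ had a nonzero component in this subspace, that component would define another eigenstate.

For that eigenstate $c_{kk}$ would be almost periodic, because $W_{kk}=W_{11}^k$, and so would not tend to zero. But $c_{k,-k}$ would tend to zero, because $W_{1,-1}$ rotates the eigenvalues of $W_{11}$ by an irrational multiple of $\pi$. This contradicts $c_{k,-k}=c_{kk}$.

So the spectral measure of $W_{11}$ in the vector $\xi$ is continuous. By Wiener's theorem the Cesàro means of $|c_{k,k+1}|^2=|\langle\xi,W_{11}^kV\xi\rangle|^2$ and of $|c_{k+1,k}|^2$ tend to zero. Equation (13) then gives $c_{01}=c_{10}$, and hence $\varphi(V+V^*)=E/2$.

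Write $\Phi(E,\epsilon)$ for the common value of $\varphi(V+V^*)$. By weak-$*$ compactness of the set of states, $\Phi$ is continuous on $\{(E,\epsilon):E\in\Sigma_\epsilon\}$.

Now let $\Pi_\rho(\epsilon)$ be the spectral projection of $H_\epsilon$ onto $\{\mathcal N\le\rho\}$, in the von Neumann algebra of $\tau$. Then

$$\mathcal F(\rho,\epsilon):=\tau(H_\epsilon\Pi_\rho)=\min\{\tau(H_\epsilon Z):0\le Z\le1,\ \tau(Z)=\rho\}.$$

This is concave in $\epsilon$, with supergradient $\tau((V+V^*)\Pi_\rho)$. Hence

$$\mathcal F(\rho,\epsilon_2)-\mathcal F(\rho,\epsilon_1)=\int_{\epsilon_1}^{\epsilon_2}\tau\big((V+V^*)\Pi_\rho(\epsilon)\big)\,d\epsilon .$$

Take a one-sided difference quotient in $\rho$. Each curve $E(x,\cdot)$ is a one-sided $\rho$-derivative of $\mathcal F$. The corresponding states $\delta^{-1}\tau(\,\cdot\,(\Pi_{\rho+\delta}-\Pi_\rho))$ accumulate only at eigenstates with energy $E(x,\epsilon)$. Dominated convergence gives

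$$E(x,\epsilon_2)-E(x,\epsilon_1)=\int_{\epsilon_1}^{\epsilon_2}\Phi(E(x,\epsilon),\epsilon)\,d\epsilon .$$

The curve is therefore continuous, so the integrand is continuous, and (a) follows. ∎

### C. Tips of the tongues

Two further results from the literature are needed.

The first is from Gorodetski and Kleptsyn [11]. There are probability measures $\nu_{\omega,\epsilon}$, weakly continuous in $(\omega,\epsilon)$, such that $4|1-\epsilon|\,\nu_{\omega,\epsilon}$ is Lebesgue measure on $\Sigma_\epsilon$ for irrational $\omega$ and $\epsilon\ne1$. For reduced rational $\omega=p/q$,

$$\nu_{p/q,1}=\sum_j q\,|\mathcal C'(e_j)|^{-1}\delta_{e_j},$$

where $e_j$ are the roots of the critical Chambers polynomial $\mathcal C$.

The second is the covering estimate behind the bound $\dim_H\Sigma_1\le\frac12$ of Ref. [15]. Only a weak form is required: for arbitrarily large $M$, the set $\Sigma_1$ can be covered by at most $M$ intervals of total length at most $M^{-9/10}$.

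Every tongue opens linearly from its tip. To see this, let $J_+$ be the half-line Jacobi matrix with zero diagonal and bonds $2|\sin\pi n\omega|$, $n\ge1$. It is case (A) at $\epsilon=1$, cut at a vanishing bond.

For $\omega=p/q$, the first $q$ sites of $J_+$ form a block with characteristic polynomial $\mathcal C$ [14]. The block is symmetric under reversal and the product of its bonds is $q$. Its normalized eigenvectors therefore satisfy

$$\psi_1^2=|\psi_1\psi_q|=q/|\mathcal C'(e_j)|.$$

These are the weights of the Last–Wilkinson sum rule [20]. So $\nu_{\omega,1}$ is the spectral measure of $J_+$ at the first site for rational $\omega$, and by continuity for all $\omega$.

For irrational $\omega$ the first site is cyclic. The phases along the half-line are dense, so the spectrum of $J_+$ contains $\Sigma_1$. Thus every piece $P$ of $\Sigma_1$ between two gaps has $\nu_{\omega,1}(P)>0$, and the measure of its tongue is

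$$m(\epsilon)=4\nu_{\omega,1}(P)\,(\epsilon-1)+o(\epsilon-1),\qquad \epsilon\downarrow1 .\tag{14}$$

By Theorem 2, the measure of every tongue is strictly increasing for all $\epsilon>1$.

*Proof of Theorem 3(b).* Put $\mathcal E(x,t)=e^{-t/2}E(x,e^t)$. By duality this is even in $t$. Let $A_j$ be the set of $x$ for which $\mathcal E(x,\cdot)$ has $C^{2,1}$ norm at most $j$ on $[-1/j,1/j]$. Each $A_j$ is closed by the Arzelà–Ascoli theorem. Every $x$ whose curve is $C^3$ near $\epsilon=1$ lies in some $A_j$. It therefore suffices to show that no $A_j$ contains a piece $P$ between two gaps.

Suppose that one does. Cover $P$ by at most $M$ disjoint intervals with endpoints in $P$ and total length at most $M^{-9/10}$. Move their endpoints along the curves $\mathcal E$, and let $\ell(t)$ be the total length.

The intervals stay disjoint, so $\ell$ is bounded independently of $M$. The Lipschitz constant of $\ell''$ is at most $2jM$. The Landau–Kolmogorov inequality gives $|\ell''|\le CM^{2/3}$. Since $\ell'(0)=0$, Eq. (14) gives, for small $t>0$,

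$$ct\le\ell(t)\le M^{-9/10}+CM^{2/3}t^2,$$

with $c,C>0$ and the range of $t$ independent of $M$. This fails at $t=M^{-4/5}$ when $M$ is large. ∎

## V. THE CONTINUOUS HARPER EQUATION

The continuous version of Eq. (1), also discussed in Ref. [5], is $-\psi''+2\epsilon\cos(2\pi\omega x)\psi=E\psi$. A shift and a rescaling that do not depend on $\epsilon$ turn it into Mathieu's equation,

$$\psi''=P\psi,\qquad P(x)=-2q\cos2x-E,\tag{15}$$

where now $q=\epsilon/(\pi\omega)^2$. Here the widths themselves can be controlled at all couplings.

**Theorem 4.** *The width of every bounded gap of Eq. (15) is a strictly increasing function of $q>0$.*

In standard notation, $a_n(q)-b_n(q)$ is strictly increasing for every $n\geq1$. The proof uses a second comb map, whose slits correspond to the bands.

### A. A dual discriminant

Let $u_1,u_2$ be the even and odd solutions with $u_1(0)=u_2'(0)=1$. Put $\Delta=u_1(\pi)$, $p=u_2(\pi)$ and $r=u_1'(\pi)$. Then

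$$u_1(x+\pi)=\Delta u_1+ru_2,\qquad u_2(x+\pi)=pu_1+\Delta u_2,\qquad pr=\Delta^2-1 .$$

In the variable $\zeta=\sqrt q\,e^{-ix}$, Eq. (15) reads

$$(\zeta\partial_\zeta)^2\psi=(\zeta^2+E+q^2\zeta^{-2})\psi .$$

It has a unique solution

$$K=\zeta^{-1/2}e^{-\zeta}\,(1+O(1/\zeta)),\qquad \zeta\to\infty,\quad|\arg\zeta|\le\pi .$$

This solution is analytic in the parameters, and the expansion is locally uniform in them and may be differentiated [21].

On the imaginary axis $x=iy$, the function $K$ is real and solves $\partial_y^2K=(2q\cosh2y+E)K$. Hence $K=Au_1+iBu_2$, where $A=K|_{y=0}$ and $B=-\partial_yK|_{y=0}$ are real entire functions of $E$. Both are positive for $E\ge-2q$, by convexity, and hence on the spectrum. The zeros of $AB$ are the points $E=-\varepsilon_j(q)$, where $0<\varepsilon_1<\varepsilon_2<\cdots$ are the eigenvalues of $-\partial_y^2+2q\cosh2y$ on the line.

Compute the Wronskian of $K(x)$ and $K(x+\pi)$ in the basis $u_1,u_2$, and again from the asymptotics. The result is

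$$A^2r+B^2p=2 .$$

In particular $p$ and $r$ have no common zero, which recovers Ince's theorem that all gaps are open. Define

$$Y=A^2r-1=1-B^2p,\qquad\text{so that}\qquad 1-Y^2=A^2B^2(\Delta^2-1).\tag{16}$$

All solutions of $Y=\pm1$ are real, since they come from self-adjoint eigenvalue problems. On the real axis $|Y|>1$ exactly in the interiors of the bands, and $|Y|<1$ in the bounded gaps.

By the Marchenko–Ostrovskii theorem [17], a nonconstant real entire function with only real $\pm1$ points is the cosine of a conformal map onto a comb. Here it gives $Y=-\cos\eta_q(E)$, where $\eta_q$ maps the upper half-plane onto

$$\Omega^*_q=\{\operatorname{Im}\eta>0\}\setminus\bigcup_{j\ge0}\big(\pi j+i[0,l_j]\big),\qquad \cosh l_j=\max_{\text{band }j}|Y| .$$

By Eq. (16), the $n$th gap is mapped onto $(\pi(n-1),\pi n)$. The half-line below the spectrum is mapped onto the negative axis, with $-\varepsilon_j(q)$ going to $-\pi j$.

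### B. The slits shrink

As in the Lindemann–Stieltjes method [22], consider

$$\mathcal Ly=-\tfrac12y'''+2Py'+P'y,\qquad \mathcal A_y\psi=y\psi'-\tfrac12y'\psi .$$

Products of solutions satisfy $\mathcal Ly=0$. For any solution $\psi$ and any function $y$,

$$(\mathcal A_y\psi)''-P\,\mathcal A_y\psi=(\mathcal Ly)\,\psi .\tag{17}$$

Fix a real $E$. The function $g=pu_1^2-ru_2^2=\sum_k\hat g_ke^{2ikx}$ is even and $\pi$-periodic, with $g(0)=p$ and $\mathcal Lg=0$. Put

$$Z=\tfrac i2\Big(\hat g_0+2\sum_{k\ge1}\hat g_ke^{2ikx}\Big)=y+\tfrac i2g ,$$

where $y$ is odd, periodic, and real on the real axis.

The function $\mathcal LZ=\mathcal Ly$ is real on the real axis and contains no harmonic below $e^{-2ix}$. It is therefore determined by its coefficients of $1$ and $e^{-2ix}$. Computing these gives

$$\mathcal LZ=\mathcal Ly=-2q(\hat g_0\cos2x-\hat g_1)=\mathcal DP,\qquad \mathcal D:=\hat g_0\,q\,\partial_q-2q\,\hat g_1\,\partial_E .$$

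By Eq. (17), both $\mathcal DK-\mathcal A_ZK$ and $\mathcal Du_1-\mathcal A_yu_1$ solve Eq. (15).

As $x\to i\infty$ we have $Z=\frac i2\hat g_0+O(\zeta^{-2})$. Also $q\partial_q\zeta=\frac i2\partial_x\zeta$. The leading terms cancel, so $\mathcal DK-\mathcal A_ZK=O(K/\zeta)$, and a solution this small is zero. With $\mu=y'(0)$, evaluation at $x=0$ gives

$$\mathcal DA=-\tfrac12pB-\tfrac12\mu A .$$

The solution $\mathcal Du_1-\mathcal A_yu_1$ is even and equals $\mu/2$ at the origin, so it is $\mu u_1/2$. Differentiate this identity at $x=\pi$, where $y=y''=0$ and $y'=\mu$. The result is $\mathcal Dr=\mu r$. Combining the two formulas,

$$\hat g_0\,q\,\partial_qY-2q\,\hat g_1\,\partial_EY=-AB\,pr .\tag{18}$$

Relations of this type between the Floquet exponent and a dual period are known in the gauge-theory literature [23].

At a maximum of $|Y|$ in a band we have $\partial_EY=0$, $pr<0$ and $AB>0$. The function $g$, and hence $\hat g_0$, has the sign of $p$. By Eq. (18), $\partial_qY$ has the sign of $p$, while by Eq. (16), $Y$ has the opposite sign. So $\partial_q|Y|<0$ at every maximum, and each $l_j$ is strictly decreasing in $q$.

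### C. Comparison of the widths

Let $q<q'$. Then $\Omega_q^*$ is a proper subset of $\Omega_{q'}^*$. The function $f=\eta_{q'}^{-1}\circ\eta_q$ maps the upper half-plane into itself but not onto itself. It is real off the bands, and it maps each gap at coupling $q$ onto the corresponding gap at coupling $q'$. Its Herglotz representation gives

$$f'(E)=\kappa+\int\frac{d\sigma(x)}{(x-E)^2},\qquad\kappa=\lim_{E\to-\infty}\frac{f(E)}E,$$

where $\sigma$ is a nonzero positive measure on the bands.

Now $f(-\varepsilon_j(q))=-\varepsilon_j(q')$, and $\varepsilon_j(q')\ge\varepsilon_j(q)$ by the min–max principle. Hence $\kappa\ge1$. It follows that $f'>1$ on every gap, which proves Theorem 4. ∎

## VI. SUMMARY AND DISCUSSION

The depth of every gap of the Harper map obeys the two-sided law (4), for every irrational frequency. The upper envelope is approached as $\omega\to0$, and the supremum of the critical depths is $8G/\pi$. By Eq. (3), the slope of $d_N$ just above $\epsilon=1$ is $-1$ for every label, which matches the slope of the fit $C/(N\epsilon^N)$ of Ref. [5] when $C=1$.

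The widths behave differently at the transition. By Eq. (10) they have no corner at $\epsilon=1$, and every gap is still widening there. The decrease reported in Ref. [5] can therefore begin only beyond the critical coupling. The SNA tongues open linearly in measure and grow strictly thereafter. Their boundaries are $C^1$, while a generic curve of constant rotation number fails to be smooth through the tip.

Several questions are not settled here. Monotonicity of the widths over the whole range of couplings is proved only for the continuous equation. I have no proof of the natural lattice analogue, that $w_N$ increases on all of $(0,1]$. The estimates above are uniform in $N$, so they do not give the exponents of the gap families in Ref. [5]. Higher regularity of the gap edges, and of the other curves away from $\epsilon=1$, is also not addressed.
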